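# Braid groups of closed surfaces are not left-orderable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed orientable surface of positive genus and let $n\ge3$. We prove that the braid group $B_n(S)$ is not left-orderable, answering a question recorded by González-Meneses in 2000 and by Rolfsen and Wiest in 2001. In fact its commutator subgroup has no nontrivial action on the line. For $n\ge6$, every action of $B_n(S)$ on the circle has abelian image. We prove the same statements for closed non-orientable surfaces when $n$ exceeds an explicit bound.

## 1. Introduction

The braid group $B_n(S)$ of a connected surface $S$ is the fundamental group of the space of $n$-element subsets of $S$. Throughout, *action* means action by orientation-preserving homeomorphisms. A countable group is left-orderable if and only if it acts faithfully on $\mathbb R$. It is circularly orderable if and only if it acts faithfully on $S^1$.

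**Previous results.**

- The classical braid groups are left-orderable (Dehornoy [De]).
- So are the braid groups of all compact surfaces with nonempty boundary (Rourke–Wiest [RoW]).
- The *pure* braid groups of closed orientable surfaces of positive genus are bi-orderable (González-Meneses [GM]). Those of closed non-orientable surfaces other than $\mathbb{RP}^2$ are left-orderable (Rolfsen–Wiest [RW]).
- For closed $S\ne S^2,\mathbb{RP}^2$, the full group $B_n(S)$ is torsion-free [FN], and it is not bi-orderable for $n\ge3$ (see [GM], and [Cr] for intermediate subgroups).

Whether these last groups are left-orderable is stated as open in [GM] and [RW], and again in [GJ] and [Th]. The answer is negative.

**Theorem A.** *Let $S$ be a closed orientable surface of genus $g\ge1$, and let $n\ge3$. Every action of the commutator subgroup of $B_n(S)$ on $\mathbb R$ is trivial. Consequently $B_n(S)$ is not left-orderable, and each of its actions on $\mathbb R$ factors through $H_1(S;\mathbb Z)$.*

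The bound $n\ge3$ is sharp for the torus $T$. Adding the two points fibres the space of unordered pairs over $T$, with fibre a four-punctured sphere. So $B_2(T)$ is an extension of $\mathbb Z^2$ by a free group, and is left-orderable. Hence **$B_n(T)$ is left-orderable if and only if $n\le2$**.

**Theorem B.** *Let $S$ be a closed orientable surface of genus $g\ge1$, and let $n\ge6$. Every action of $B_n(S)$ on the circle has abelian image. In particular $B_n(S)$ is not circularly orderable.*

**Theorem C.** *Let $S$ be a closed non-orientable surface that has a simplicial triangulation with $n$ vertices. Every action of the commutator subgroup of $B_n(S)$ on $\mathbb R$ is trivial, and every action of $B_n(S)$ on the circle has abelian image.*

By Ringel's theorem [Ri], the connected sum of $k$ projective planes has such a triangulation whenever $n\ge\frac12\bigl(9+\sqrt{1+24k}\bigr)$. For the Klein bottle this means $n\ge8$.

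We do not decide left-orderability for $n=2$ in genus at least two, or for non-orientable surfaces below the range of Theorem C.

**Method.** For two half-twists satisfying the braid relation, intervals that they move in opposite directions are nested or disjoint. We combine this with a relation coming from a branched cover $S\to S^2$. Theorem B is reduced to Theorem A using Bellingeri's presentation [Be].

Some tools are familiar. Roots of the full twist are used to study braid actions in [BCG]. Commuting subgroups and Euler numbers of subsurfaces are used to study mapping class group actions on the circle in [MW].

## 2. Half-twists

Fix a closed surface $S\neq S^2$ and a set of $n\ge3$ marked points. Put $G=B_n(S)$ and $M=[G,G]$. An oriented disc containing $k$ marked points gives a homomorphism from the classical braid group $B_k$ to $G$.

An *arc* is an embedded segment that joins two distinct marked points and contains no others. An arc $a$ determines a counterclockwise half-twist $\sigma_a$, and we write $t_a=\sigma_a^2$. All half-twists are conjugate in $G$. If $S$ is non-orientable, $\sigma_a$ depends on a local orientation, and reversing that orientation inverts it. Arcs considered inside one disc are always oriented by that disc.

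Half-twists along disjoint arcs commute. Two arcs are *adjacent* if their intersection is a single common endpoint. For adjacent $a,b$ we have $\sigma_a\sigma_b\sigma_a=\sigma_b\sigma_a\sigma_b$. With $u=\sigma_a\sigma_b$ and $v=\sigma_b\sigma_a$, this gives
$$u^3=v^3,\qquad t_a=u^{-1}v^2,\qquad t_b=v^{-1}u^2,\qquad u\,t_a\,u^{-1}=t_b. \tag{1}$$

A *triangle* is an embedded closed disc $\Delta$ containing exactly three marked points, all on its boundary. Let $\delta_\Delta$ be the braid that moves each of them one step counterclockwise along $\partial\Delta$. It is a product of the half-twists along two sides. For *any* two sides $a,b$ we have
$$(\sigma_a\sigma_b)^3=\delta_\Delta^3, \tag{2}$$
since both equal the full twist on the three points.

**Lemma 2.1.** *For any adjacent arcs $a,b$, the normal closure of $\sigma_a\sigma_b$ in $G$ is $M$. Moreover $G/M\cong H_1(S;\mathbb Z)\times\mathbb Z/2$, and $M$ contains every product of an even number of half-twists and their inverses.*

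*Proof.* In $G/M$ all half-twists are equal, and their square is trivial. For orientable $S$, the latter follows from relation (4) of Bellingeri's presentation, recalled in Section 5. For non-orientable $S$, it holds because a half-twist is conjugate to its inverse. So $M$ contains all even products.

Conversely, killing $\sigma_a\sigma_b$ kills $t_a$, by the braid relation, and hence kills the squares of all half-twists. These squares are the meridians of the diagonals in $S^n$. By general position they normally generate the kernel of the surjection $G\to\pi_1(S)^n\rtimes\mathfrak S_n$. Killing a $3$-cycle in this semidirect product identifies the $n$ commuting copies of $\pi_1(S)$. What remains is the abelian group $H_1(S;\mathbb Z)\times\mathbb Z/2$. ∎

## 3. Two lemmas on the line

Let $f\in\mathrm{Homeo}_+(\mathbb R)$. A *component* of $f$ is a connected component of $\{x: fx\ne x\}$. It is *positive* if $fx>x$ on it, and *negative* otherwise. Two open intervals *cross* if they meet and neither contains the other. In that case each has an endpoint inside the other.

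**Lemma 3.1.** *Components of commuting homeomorphisms do not cross.*

*Proof.* Let $f$ and $h$ commute, and suppose a component $I$ of $f$ crosses a component $J$ of $h$. Let $x$ be the endpoint of $I$ in $J$. All the points $h^kx$, $k\in\mathbb Z$, are fixed by $f$. They accumulate at the endpoint of $J$ in $I$, so some of them lie in $I$. This is a contradiction. ∎

**Lemma 3.2.** *Let $u,v\in\mathrm{Homeo}_+(\mathbb R)$ satisfy $u^3=v^3=z$. Put $s=u^{-1}v^2$ and $t=v^{-1}u^2$.*

1. *If $z$ fixes $x$, then so do $u,v,s,t$.*
2. *If $z$ moves $x$, then at least one of $s,t$ moves $x$ in the same direction.*
3. *A component of $s$ and a component of $t$ of opposite signs do not cross.*

*Proof.* A homeomorphism and its cube have the same fixed points and move every other point in the same direction. This gives (1).

For (2), we may assume $zx>x$, so that $ux>x$ and $vx>x$. If $sx\le x$ and $tx\le x$, then
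$$vx<v^2x\le ux<u^2x\le vx,$$
which is absurd.

For (3), by symmetry suppose that a positive component $I$ of $s$ crosses a negative component $J$ of $t$. By (1), $z$ has no fixed point in the interval $I\cup J$, so it has constant sign there. The endpoint of $I$ in $J$ is fixed by $s$ and moved down by $t$. By (2), the sign of $z$ is negative. The endpoint of $J$ in $I$ is fixed by $t$ and moved up by $s$. By (2), the sign of $z$ is positive, a contradiction. ∎

By the identities (1), Lemma 3.2 applies with $s=t_a$ and $t=t_b$ whenever $a,b$ are adjacent. Only $\sigma_a\sigma_b$ and $\sigma_b\sigma_a$ need to act, not the half-twists themselves. Together with identity (2), it gives the following.

**Corollary 3.3.** *Let $a,b$ be adjacent arcs, and suppose $t_a$ and $t_b$ fix $x$. Then $\sigma_a\sigma_b$ and $\sigma_b\sigma_a$ fix $x$. If $a,b,c$ are the sides of a triangle, then $t_c$ also fixes $x$.*

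## 4. Proof of Theorem A

Let $S$ be closed and oriented, of genus $g\ge1$.

**Lemma 4.1.** *There are triangles $\Delta_1,\dots,\Delta_r$ that meet one another only in marked points, have connected union, and satisfy*
$$\delta_{\Delta_1}\delta_{\Delta_2}\cdots\delta_{\Delta_r}=1. \tag{3}$$

*Proof.* Put $r=n+g-1$. We first find $r$ three-cycles in $\mathfrak S_n$ that have product $1$ and generate a transitive subgroup.

For $n=3$, write $r=2i+3j$ with $i,j\geq0$. Take $i$ pairs $(c,c^{-1})$ and $j$ triples $(c,c,c)$, where $c=(1\,2\,3)$. To pass from $n$ to $n+1$, let $d$ be the new letter and split one factor using $(a\,b\,c)=(a\,b\,d)(d\,b\,c)$. This preserves the product and transitivity.

These permutations are the monodromies of a connected branched cover $f$ of $S^2$, of degree $n$ and with $r$ branch values. The covering surface has Euler characteristic $2n-2r=2-2g$, so we identify it with $S$, preserving orientation. Take the marked points to be $f^{-1}(*)$ for a regular value $*$.

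Choose closed discs $D_1,\dots,D_r\subset S^2$ that meet only in the common boundary point $*$, each containing one branch value in its interior. Order them so that their counterclockwise boundary loops have product $1$ in $\pi_1(S^2\setminus\{\text{branch values}\})$. The map $w\mapsto f^{-1}(w)$ induces a homomorphism from this group to $G$.

The preimage of $D_i$ consists of a triangle $\Delta_i$, which covers $D_i$ three times, and $n-3$ discs that map homeomorphically. As $w$ travels round $\partial D_i$, three points advance one step along $\partial\Delta_i$. Each other point travels round its own disc, and that motion can be contracted inside the disc. So $\partial D_i$ maps to $\delta_{\Delta_i}$, which proves (3). Transitivity makes the union of the triangles connected. ∎

Write $\delta_i=\delta_{\Delta_i}$, and let $\mathcal E$ be the finite set of sides of these triangles. We use the following property.

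> $(\ast)$ For every $e\in\mathcal E$ and every $j$, at least two sides of $\Delta_j$ are adjacent to $e$ or disjoint from $e$.

This holds because distinct arcs of $\mathcal E$ meet only at endpoints, and at most one side of $\Delta_j$ has the same pair of endpoints as $e$. For the same reason, two triangles with a common vertex have a pair of adjacent sides. So any two arcs of $\mathcal E$ are joined by a chain of consecutively adjacent arcs of $\mathcal E$.

Let $H\le M$ be generated by the elements $\sigma_a\sigma_b$, for $a,b\in\mathcal E$ adjacent. It contains every $\delta_i$. By (1), it contains every $t_e$ with $e\in\mathcal E$, and **these $t_e$ are all conjugate in $H$**.

**Proposition 4.2.** *Every action of $H$ on $\mathbb R$ is trivial.*

*Proof.* Suppose $H$ moves a point $p$. By Corollary 3.3, some $t_e$ with $e\in\mathcal E$ moves $p$. Each of these finitely many elements has at most one component containing $p$. Among these components choose one, $K$, that is maximal under inclusion. Say it is a component of $t_e$. Reflecting the line if necessary, assume $K$ is positive.

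Let $y\in\mathbb R$ be an endpoint of $K$, if there is one. We claim that
$$\delta_jy\ge y\quad\text{for all }j.$$
Suppose instead that $\delta_jy<y$. Take two sides of $\Delta_j$ as in $(\ast)$. By identity (2) and Lemma 3.2(2), one of them, $a$, satisfies $t_ay<y$. Let $K'$ be the negative component of $t_a$ containing $y$. It meets $K$ and is not contained in $K$.

The intervals $K$ and $K'$ do not cross. This follows from Lemma 3.1 if $a$ is disjoint from $e$, and from Lemma 3.2(3) if $a$ is adjacent to $e$. Hence $K'\supsetneq K$, contradicting maximality. The claim follows.

If $\delta_jy>y$ for some $j$, the claim gives $\delta_1\cdots\delta_ry>y$, contrary to (3). So every $\delta_j$ fixes $y$. By Lemma 3.2(1), $t_a$ fixes $y$ for every $a\in\mathcal E$. By Corollary 3.3, $H$ fixes $y$.

Thus $H$ fixes every finite endpoint of $K$, and so preserves $K$. Each $t_a$ with $a\in\mathcal E$ is conjugate in $H$ to $t_e$, so it moves every point of $K$ up. By Lemma 3.2(1) and (2), no $\delta_j$ can fix a point of $K$ or move it down. Therefore $\delta_1\cdots\delta_r\,p>p$, contradicting (3). ∎

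Now let $M$ act on $\mathbb R$. By the proposition, every $G$-conjugate of $H$ acts trivially. These conjugates generate $M$, by Lemma 2.1, so $M$ acts trivially.

The group $M$ is nontrivial, since it contains braids inducing $3$-cycles. So $G$ is not left-orderable. Finally, $G/M\cong H_1(S;\mathbb Z)\times\mathbb Z/2$ and $\mathrm{Homeo}_+(\mathbb R)$ is torsion-free. Hence every action of $G$ on $\mathbb R$ factors through $H_1(S;\mathbb Z)$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $\varphi:G\to\mathrm{Homeo}_+(S^1)$ be an action, where $S^1=\mathbb R/\mathbb Z$. By Theorem A, it suffices to lift $\varphi|_M$ to an action on $\mathbb R$.

### 5.1 Translation numbers

Let $\widetilde G$ be the group of pairs $(h,f)$, where $h\in G$ and $f$ is a lift of $\varphi(h)$ to $\mathbb R$. It acts on $\mathbb R$ and is a central extension of $G$ by $\mathbb Z$. Enlarge the kernel from $\mathbb Z$ to $\mathbb R$:
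$$\widehat G=(\widetilde G\times\mathbb R)/\{(m,-m):m\in\mathbb Z\}.$$
Then $[\widehat G,\widehat G]\subset\widetilde G$ and $\widetilde G\cap\mathbb R=\mathbb Z$.

The translation number extends to $\tau:\widehat G\to\mathbb R$ by $\tau(\tilde h,c)=\tau(\tilde h)+c$. Call a subgroup of $G$ *tame* if it preserves a probability measure on $S^1$. We use these standard facts (see [Gh], [Ca]):

- $\tau$ is invariant under conjugation, and $\tau(x^{-1})=-\tau(x)$.
- $|\tau(xy)-\tau(x)-\tau(y)|\le1$.
- $\tau$ is a homomorphism on the preimage of a tame subgroup.

Each $h\in G$ has a unique lift $\hat h\in\widehat G$ with $\tau(\hat h)=0$, its *canonical lift*. Taking canonical lifts respects inversion and conjugation. In particular, lifts of commuting elements commute. Canonical lifts also preserve a braid relation $aba=bab$, since it says that $ab$ conjugates $a$ to $b$. On a tame subgroup, $h\mapsto\hat h$ is a homomorphism.

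The next lemma is well known.

**Lemma 5.1.** *Of two commuting subgroups $H_1,H_2$, at least one is tame.*

*Proof.* Suppose $H_1$ is not tame. It has no finite orbit, so it has a unique minimal set, which is the circle or a Cantor set [Gh]. The group $H_2$ preserves this set. Collapse the closure of each gap to a point. Both groups act on the resulting circle, and $H_1$ acts minimally.

The fixed set of an element of $H_2$ on this circle is closed and $H_1$-invariant, so it is empty or everything. The image of $H_2$ therefore acts freely. By Hölder's theorem it is abelian, so it preserves a probability measure. Transport this measure to the original circle by the equivariant Borel map that picks the initial point of each fibre. ∎

Let $Y\subset S$ be a compact connected subsurface with nonempty connected complement. Place $k$ marked points inside $Y$ and the rest outside. Let $G(Y,k)$ be the image of $B_k(Y)$ in $G$. Since the complement is connected, the conjugacy class of $G(Y,k)$ depends only on $k$ and the isotopy class of $Y$.

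If $Y,Y'$ are two such subsurfaces that can be isotoped apart, and $2k\le n$, then $G(Y,k)$ and $G(Y',k)$ have commuting conjugates. Since $n\ge6$, Lemma 5.1 gives:

- **(T1)** If $Y$ is a disc or a non-separating annulus and $k\le3$, then $G(Y,k)$ is tame. Here we take $Y'$ to be a disjoint isotopic copy of $Y$.
- **(T2)** In a family of such subsurfaces with disjoint interiors, $G(Y,2)$ is tame for all but at most one $Y$.

### 5.2 Lifting over the punctured surface

Choose an unmarked point $q$ and put $G^\circ=B_n(S\setminus\{q\})$.

By Bellingeri [Be, Theorem 1.1, with $p=1$], $G^\circ$ has a presentation with generators $\sigma_1,\dots,\sigma_{n-1}$ and $a_1,b_1,\dots,a_g,b_g$. The $\sigma_i$ are the standard half-twists. Each $a_r$ and $b_r$ pushes the first point along a non-separating simple loop, which meets the arc of $\sigma_1$ only at that point. The defining relations are of three kinds:

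- the braid relations among the $\sigma_i$;
- relations (R1)–(R3) of [Be], each of which says that two words commute;
- the relations
$$b_r^{-1}\,(\sigma_1^{-1}a_r\sigma_1^{-1})\,b_r=\sigma_1^{-1}a_r\sigma_1\qquad(1\le r\le g). \tag{4}$$

Send each generator to the canonical lift of its image in $G$. Relations of the first two kinds are preserved, as noted in §5.1.

The image of $\langle\sigma_1,a_r\rangle$ lies in some $G(Y,2)$ with $Y$ a non-separating annulus, so it is tame by (T1). Hence $\hat\sigma_1^{-1}\hat a_r\hat\sigma_1^{-1}$ and $\hat\sigma_1^{-1}\hat a_r\hat\sigma_1$ are canonical lifts. Canonical lifts respect conjugation, so (4) is preserved too. We obtain a homomorphism
$$\psi:G^\circ\to\widehat G$$
lifting the surjection $G^\circ\to G$. The function $\tau\psi$ vanishes on all half-twists.

By general position, the kernel of $G^\circ\to G$ is normally generated by a braid $x$ in which one point goes once counterclockwise round $q$. Put $E=\psi(x)\in\mathbb R$.

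**The number $E$ is an integer.** In the surface punctured at $q$ and at the other $n-1$ marked points, the loops round all the punctures sum to zero in homology. So $x\sigma_1^{2(n-1)}$ is trivial in the abelianization of $G^\circ$. By (4), so is $\sigma_1^2$. Therefore $x\in[G^\circ,G^\circ]$, and $E\in\widetilde G\cap\mathbb R=\mathbb Z$.

### 5.3 The obstruction vanishes

We show that $|2E|\le1$ by moving two points together.

Decompose $S$ into pieces as follows. If $g=1$, cut it into $n-1$ parallel annuli. If $g\ge2$, take a pants decomposition whose dual graph is a cycle of length $2g-2$ with alternate edges doubled. Each curve is non-separating, and each pair of pants is embedded with connected complement. Then thicken one of the curves into $n-1$ parallel annuli.

In both cases, arrange that each of the $n-1$ annuli contains exactly one of the points $q,p_3,\dots,p_n$, where $p_3,\dots,p_n$ are marked points that we keep fixed.

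Let $\Sigma$ be $S$ minus small open discs about these $n-1$ points. Since $\Sigma$ has boundary, it carries a nowhere-zero vector field. For $w\in\Sigma$, let $w'\in S$ be the point a very small distance from $w$ in the direction of this field. The map
$$w\longmapsto\{w,w',p_3,\dots,p_n\}$$
sends each oriented closed curve $\gamma\subset\Sigma$ to a conjugacy class in $G^\circ$. Let $\lambda(\gamma)$ be the value of $\tau\psi$ on that class.

The boundary circle round $p_i$ gives a braid in a disc with three marked points that misses $q$. On the braid group of that disc, $\tau\psi$ is a homomorphism by (T1), and it vanishes on the generators. So $\lambda=0$ on this circle.

The boundary circle round $q$ gives a two-strand braid in a disc punctured at $q$. The braid group of this punctured disc is generated by a half-twist and a conjugate of $x$. By (T1), $\tau\psi$ is a homomorphism on it, so it equals $E$ times the total winding number about $q$. Both points go once round $q$, so $\lambda=\pm2E$ on this circle.

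For a piece $Y$, let $c(Y)$ be the sum of $\lambda$ over the oriented boundary components of $Y\cap\Sigma$. Each cutting curve occurs twice with opposite orientations, so
$$\sum_Yc(Y)=\pm2E.$$

If the image of $\pi_1(Y\cap\Sigma)$ in $G$ is tame, then $\lambda$ is a homomorphism on $\pi_1(Y\cap\Sigma)$. In that case $c(Y)=0$, because the boundary is null-homologous. Enlarging $Y$ slightly shows that this image lies in a conjugate of $G(Y,k)$, where $k$ is two plus the number of points $p_3,\dots,p_n$ in $Y$.

By (T1), every annulus therefore contributes zero. By (T2), so does every pair of pants with at most one exception. The boundary loops of a pair of pants can be written $\gamma_1$, $\gamma_2$, $(\gamma_1\gamma_2)^{-1}$, so the exceptional piece satisfies
$$|c(Y)|=|\lambda(\gamma_1)+\lambda(\gamma_2)-\lambda(\gamma_1\gamma_2)|\le1 .$$

Thus $|2E|\le1$, and so $E=0$. Hence $\psi$ descends to a homomorphic section $G\to\widehat G$. This section maps $M$ into $[\widehat G,\widehat G]\subset\widetilde G$, so it lifts $\varphi|_M$ to an action on $\mathbb R$. By Theorem A that action is trivial. Therefore $\varphi(M)=1$, which proves Theorem B. ∎

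## 6. Proof of Theorem C

On a non-orientable surface we replace relation (3) by a local argument. Let $B_k^{\mathrm{ev}}\le B_k$ be the subgroup of braids with even exponent sum.

**Lemma 6.1.** *In a disc with five marked points, let $e$ be an arc joining two of them. Let $c_1,c_2,c_3$ be arcs joining the other three and forming a circle that encloses $e$. Let $B_5^{\mathrm{ev}}$ act on $\mathbb R$. If $t_e,t_{c_1},t_{c_2},t_{c_3}$ fix $y$, then $B_5^{\mathrm{ev}}$ fixes $y$.*

*Proof.* Let $\rho$ move the three outer points one step counterclockwise along the circle. It commutes with $t_e$, and conjugation by it permutes the $\sigma_{c_i}$. In suitable standard generators,
$$\sigma_e=\sigma_1,\qquad\sigma_{c_1}=\sigma_3,\qquad\sigma_{c_2}=\sigma_4,\qquad\rho=\sigma_2\sigma_1^2\sigma_2\,\sigma_3\sigma_4 .$$
The central full twist $Z$ and the element $z=(\sigma_1\sigma_2)^3$ satisfy
$$Z=\rho^3t_e,\qquad z=t_e\,\rho\,(\sigma_3\sigma_4)^{-1}. \tag{5}$$

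Put $\alpha=\sigma_1\sigma_2\sigma_3\sigma_4$ and $\beta=(\alpha\sigma_1)^2$, so that $\alpha^5=\beta^2=Z$. Since $\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $i\le3$, killing $\alpha$ and $\beta$ in $B_5$ leaves a cyclic group of order $\gcd(4,10)=2$. So the conjugates of $\alpha$ and $\beta$ generate $B_5^{\mathrm{ev}}$. They are all roots of $Z$. Hence **every fixed point of $Z$ is fixed by $B_5^{\mathrm{ev}}$**. By (5), it now suffices to show that $\rho y=y$.

The group $A$ generated by the products $\sigma_{c_i}\sigma_{c_j}$ fixes $y$, by Corollary 3.3, and $\rho$ normalizes it. So $A$ and $t_e$ fix every point $\rho^ky$. By (5), on this orbit $z$ acts as $\rho$ and $Z$ acts as $\rho^3$.

Suppose $\rho y\ne y$, and let $I$ be the open interval spanned by the orbit. Then $I$ is a component of both $z$ and $Z$. Its finite endpoints are fixed by $Z$, so $B_5^{\mathrm{ev}}$ preserves $I$. Hence $\alpha^2z\alpha^{-2}$ has no fixed point in $I$. But $\alpha^2z\alpha^{-2}=(\sigma_3\sigma_4)^3$ lies in $A$ and fixes $y\in I$, a contradiction. ∎

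**Lemma 6.2.** *Label the corners of a polygon so that neighbouring corners have different labels and at least three labels occur. If there are more than three corners, then some three consecutive corners have distinct labels, and deleting the middle one leaves at least three labels.*

*Proof.* Some three consecutive corners have distinct labels $a,b,c$, since otherwise two labels would alternate. Suppose deleting the middle corner leaves only two labels. Then the remaining corners alternate between $a$ and $c$, and there are at least four of them. So the polygon contains consecutive corners labelled $b,c,a$, and the label $c$ also occurs elsewhere. Use these three corners instead. ∎

### Actions on the line

Let $S$ be non-orientable, with a simplicial triangulation $\mathcal T$ whose vertices are the marked points. Let $M$ act on $\mathbb R$. By Lemma 2.1, the even braids of every disc act.

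Suppose that $t_e$ moves a point $p$ for some edge $e$ of $\mathcal T$. Choose the edge $e$ so that the component $K\ni p$ of $t_e$ is maximal under inclusion. Let $y$ be a finite endpoint of $K$, if there is one. Call an arc $a$ *fixed* if $t_ay=y$. We show that every edge of $\mathcal T$ is fixed.

**Step 1.** The edge $e$ is fixed. So is every edge $a$ disjoint from $e$. Otherwise, by Lemma 3.1, the component of $t_a$ containing $y$ would strictly contain $K$.

**Step 2.** Call the edges adjacent to $e$ *spokes*. Glue the faces of $\mathcal T$ that meet $e$ along $e$ and the spokes. The result is a polygon $Q$ whose interior embeds in $S$ and contains $e$ and no marked points other than its ends. The sides of $Q$ map to edges disjoint from $e$, so they are fixed. Each corner of $Q$ is joined to $e$ by a spoke.

Label the corners by their images in $S$. At least three labels occur. Otherwise both ends of $e$ would have degree three, and $\mathcal T$ would be the boundary of a tetrahedron.

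While the polygon has more than three corners, choose three consecutive corners as in Lemma 6.2. Cut off the middle one along a diagonal drawn close to the boundary, avoiding $e$ and the spokes at the remaining corners. The piece cut off is a triangle in $S$ with two fixed sides. By Corollary 3.3, the diagonal is fixed.

We end with an embedded disc that is bounded by three fixed arcs and contains $e$ and a whole spoke. A small neighbourhood of it contains exactly five marked points. By Lemma 6.1, that spoke is fixed.

**Step 3.** The spokes are cyclically ordered around $e$. Two consecutive spokes are sides of a face whose third side is $e$ or a side of $Q$, and that third side is fixed. By Corollary 3.3, all the spokes are fixed.

So every edge is fixed, at each finite endpoint of $K$. By Corollary 3.3, $\sigma_a\sigma_b$ preserves $K$ for all adjacent edges $a,b$ and either local orientation.

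There is a chain of consecutively adjacent edges from $e$ back to $e$ along which the local orientation is reversed. Otherwise a neighbourhood of the $1$-skeleton, and hence $S$, would be orientable. Applying the last identity in (1) along this chain conjugates $t_e$ to $t_e^{-1}$ by a homeomorphism preserving $K$. This is impossible, because $t_e$ moves all points of $K$ in the same direction.

Hence $t_e$ acts trivially for every edge $e$. By Corollary 3.3, so does $\sigma_a\sigma_b$ for adjacent edges $a,b$. The same holds after composing the action with conjugation by any element of $G$. By Lemma 2.1, $M$ acts trivially.

### Actions on the circle

Let $G$ act on $S^1$, and form $\widetilde G\subset\widehat G$ as in §5.1. Canonical lifts preserve braid relations, commutation and conjugation. So for every disc, the map $B_k\to G$ lifts to a homomorphism $B_k\to\widehat G$ that sends each half-twist to its canonical lift.

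All half-twists and their inverses are conjugate, so they have a common rotation number, equal to $0$ or $\frac12$. A product of an even number of their canonical lifts therefore lies in $\widetilde G$, and acts on $\mathbb R$.

The argument above used only even braids supported in discs, and only relations that hold in the braid group of a disc. It therefore applies to these lifts. It shows that $\hat\sigma_a\hat\sigma_b$ acts trivially on $\mathbb R$ for adjacent edges $a,b$. So $\sigma_a\sigma_b$ acts trivially on $S^1$, and by Lemma 2.1 so does $M$. This proves Theorem C. ∎
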